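# Efficiency of the Information Geometric Estimator in Hidden Markov Models with Growing Memory Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi estimated the transition matrices of a finite hidden Markov model from the histogram of words of length $k$, and proved asymptotic normality for fixed $k$. We let $k=k_n$ depend on the number $n$ of observations and determine when this estimator is asymptotically efficient. With $q$ output symbols, it is efficient at every regular parameter if and only if $k_n\to\infty$ and $k_n/\log_q n$ has no limit point in $(1/2,\infty)$. For every diverging $k_n$, the estimator is asymptotically Gaussian around a deterministic centre, and its covariance is the inverse of the full Fisher information. The obstruction to efficiency is the bias of this centre, whose worst-case exponent we find.

## 1. Introduction

Hayashi and Watanabe [7] used the information geometry of transition matrices to estimate Markov chains. Hayashi [6] extended the method to hidden Markov models. His estimator keeps only the histogram of words of length $k$, and minimizes the divergence between the model and the processes that have this histogram. His main theorem [6, Theorems 2.3 and 7.2] states that, for a fixed and sufficiently large $k$, the error is asymptotically Gaussian with the inverse of a projective Fisher information as covariance. It does not compare this covariance with that of maximum likelihood [3, 4], and it does not allow $k$ to grow.

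Several related questions have been studied. The word length needed for identifiability is treated in [1, 2, 16]. Rydén [14] gave asymptotically normal estimators based on blocks of data. When the emission matrix is known, a moment estimator followed by a Newton step on the full likelihood is efficient [9]. Hayashi's estimator is also a relative of exponential tilting with about $q^k$ moment conditions. For independent data, the paper [5] gives sufficient growth conditions for the efficiency of such estimators, and the paper [11] shows how their bias depends on the number of conditions. These results do not cover a growing word length, for which the windows overlap and most cells of the histogram may be empty.

One would expect efficiency to hold exactly when $k_n\to\infty$, since a longer histogram contains more information. We show that this is false, and we give the correct condition. No fixed length is efficient. Every diverging length up to $\frac12\log_q n$ is efficient, and so is every length of larger order than $\log n$. For each $c>1/2$, however, the length $c\log_q n$ loses even $\sqrt n$-consistency on an open set of parameters. The reason is that each repeated word adds a small bias, and these contributions have a common sign.

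Section 2 states the results. Section 3 collects facts on hidden Markov models, and Section 4 studies the projection that defines the estimator. Section 5 derives the asymptotic error. Section 6 proves the lower bound on the bias. The longer proofs of lemmas are in the appendices.

## 2. Summary of results

### 2.1. Model and estimator

Let the hidden state space $\mathcal X$ have $d\ge2$ elements, and let $\mathcal Y=\{1,\dots,q\}$ with $q\ge2$. A parameter $\theta=(W,V)$ consists of the transition matrix $W(x'|x)$ of the hidden chain and the law $V(y|x)$ of $Y_t$ given $X_t$. Let $\bar\Theta$ be the set of all parameters, with affine coordinates, and let $\Theta$ be its interior. Put
$$A_y(x,x')=V(y|x)W(x'|x),\qquad A_{y_1\cdots y_j}=A_{y_1}\cdots A_{y_j}.$$
For $\theta\in\Theta$ the stationary output law is $P_\theta(u)=\pi A_u\mathbf 1$, where $\pi$ is the stationary distribution of $W$. We call $\theta$ *regular* if the following conditions hold.

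- **R1** All entries of $W$ and $V$ are positive.
- **R2** $W$ is invertible.
- **R3** The distributions $V(\cdot|x)$ are distinct.

The regular parameters form an open set of full measure.

We observe $Y_1,\dots,Y_n$ under $P=P_{\theta_o}$ and read indices modulo $n$. Let $N_u$ be the number of occurrences of the word $u$. The histogram is $\hat P(e)=N_e/n$ for $e\in\mathcal Y^k$. For a stationary law $Q$ of $(X_t,Y_t)_t$ with entropy rate $h(Q)$, put
$$D(Q\|\theta)=-h(Q)-\mathsf E_Q\log A_{Y_1}(X_1,X_2).$$
The estimator is defined by
$$\mathsf D(\theta,\mu)=\min\{D(Q\|\theta): (Y_1,\dots,Y_k)\text{ has law }\mu\text{ under }Q\},\qquad
\hat\theta_n\in\operatorname*{argmin}_{\theta\in\bar\Theta}\mathsf D(\theta,\hat P).$$
We label the hidden states of $\hat\theta_n$ so that it is closest to $\theta_o$.

This is the estimator of [6] for the full model, computed from cyclic counts. Cyclic counting changes the histogram by $O(k/n)$, which is immaterial for fixed $k$. It ensures that the constraint can be met for every $k$.

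Let $Z_n=n^{-1/2}\nabla\log P_\theta(Y_1\cdots Y_n)$ at $\theta_o\in\Theta$, and let $\mathsf J=\lim\operatorname{Cov}Z_n$ be the Fisher information. It is known [3, 4] that $Z_n$ converges in law to $N(0,\mathsf J)$, and that $n^{-1}\nabla^2\log P_\theta(Y_1\cdots Y_n)$ at $\theta_o$ converges in probability to $-\mathsf J$. We call the estimator *efficient* at $\theta_o$ if
$$\sqrt n(\hat\theta_n-\theta_o)=\mathsf J^{-1}Z_n+o_P(1).$$

### 2.2. Range of efficiency

**Theorem 2.1.** *Fix $d,q\ge2$, and let $2d-1\le k_n\le n$. The following conditions are equivalent.*

1. *The estimator is efficient at every regular parameter.*
2. *The estimator is efficient at almost every parameter.*
3. *$k_n\to\infty$, and $k_n/\log_q n$ has no limit point in the open interval $(1/2,\infty)$.*

This follows from three more precise statements. Each of them also holds along subsequences of $n$.

**Theorem 2.2.** *Let $\theta_o$ be regular, and let $k=k_n\le n$ tend to infinity. There are deterministic parameters $\theta_n$ such that*
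$$\sqrt n(\hat\theta_n-\theta_n)=\mathsf J^{-1}Z_n+o_P(1),$$
*and, for large $n$,*
$$|\theta_n-\theta_o|\le\frac Cn\Big(1+\rho^{k}\sum_{e\in\mathcal Y^k}\min\{1,nP(e)\}\Big).\tag{2.1}$$
*The constants $C$ and $\rho<1$ depend only on $\theta_o$.*

**Theorem 2.3.** *Fix $d,q\ge2$, $c\in(1/2,\infty)$ and $\epsilon>0$. There is a nonempty open set of regular parameters $\theta_o$ for which $k_n/\log_qn\to c$ implies*
$$|\theta_n-\theta_o|\ge n^{-(1-c)_+-\epsilon}\quad\text{for all large }n.$$

**Theorem 2.4.** *For fixed $k\ge2d-1$, the estimator is efficient at no regular parameter.*

The sum in (2.1) is at most $\min\{q^k,n\}$. Hence the exponent $(1-c)_+$ in Theorem 2.3 is exact.

*Proof of Theorem 2.1.* Under (3), every subsequence has a further subsequence on which $k_n/\log_qn$ tends to infinity or to a limit at most $1/2$. In both cases (2.1) is $o(n^{-1/2})$. This gives (1), and (1) implies (2). If (3) fails, then Theorem 2.4, or Theorems 2.2 and 2.3 with small $\epsilon$, apply to a subsequence and contradict (2). ∎

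## 3. Hidden Markov model

The statements in this section are known in substance; see [1, 8] for Lemma 3.1 and [3] for Lemma 3.2. We prove them in the form that we need.

### 3.1. Equivalence problem

**Lemma 3.1.** *Let $\theta_o$ be regular.*

1. *For any positive vector $r$, the vectors $A_vr$ with $|v|\le d-1$ span $\mathbb R^d$. The same holds for row vectors.*
2. *Any stationary model with parameter in $\bar\Theta$ and output law $P$ is a relabelling of $\theta_o$.*
3. *For $k\ge2d-1$, the derivative of $\theta\mapsto(P_\theta(e))_{e\in\mathcal Y^k}$ at $\theta_o$ is injective. Moreover, $\mathsf J$ is invertible.*

*Proof.* Write $A_y=V_yW^T$ with $V_y$ diagonal. The span in (1) stabilizes by length $d-1$, so it is invariant under each $A_y$. It is then invariant under $W^T=\sum_yA_y$, under the inverse of $W^T$, and under each $V_y$. By **R3** the $V_y$ generate all diagonal matrices. This proves (1).

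Choose invertible matrices $\mathcal O$ with rows $\pi A_{u_i}$ and $\mathcal C$ with columns $A_{v_j}\mathbf 1$, using words of length at most $d-1$ and taking $v_1$ empty. Then
$$\mathcal C^{-1}A_y\mathcal C=(\mathcal O\mathcal C)^{-1}\mathcal OA_y\mathcal C$$
is a rational function of the probabilities of words of length $2d-1$.

An equivalent model therefore has $A_y'=SA_yS^{-1}$, where $S=\mathcal C'\mathcal C^{-1}$ fixes $\mathbf 1$. Thus $V_y'=SV_yS^{-1}$, which forces $S$ to be a permutation matrix. Likewise, a tangent vector in the kernel has $\dot A_y=[S,A_y]$ and $\dot V_y=[S,V_y]$ for some $S$ with $S\mathbf 1=0$. By **R3**, $S$ is diagonal, so $S=0$.

Finally, counts of a fixed word have variance $O(n)$. The Cramér–Rao inequality and the injectivity give $\mathsf J>0$. ∎

### 3.2. Forgetting and the score

Fix a closed ball in $\Theta$. The constants $C$ and $\rho<1$ depend on this ball and may increase from line to line. We write $O_*(a)$ for a function that is $O(a)$ on the ball together with its derivatives of each fixed order. For a nonempty word $u$, define
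$$m_u=\mathbf 1^TA_u\mathbf 1,\quad f_u=\frac{A_u\mathbf 1}{m_u},\quad g_u=\frac{\mathbf 1^TA_u}{m_u},\quad
A_u(x,x')=m_uf_u(x)g_u(x')\big(1+\mathcal E_u(x,x')\big).$$

**Lemma 3.2.** *The entries of $A_u/m_u$ are bounded below and are $O_*(1)$. The quantities $\mathcal E_u$, $f_{uv}-f_u$ and $g_{vu}-g_u$ are $O_*(\rho^{|u|})$, uniformly in the word $v$.*

*Proof.* First let $v$ be a letter. The bounds without derivatives follow from Birkhoff's theorem that positive matrices contract the Hilbert projective metric [15]. The $j$-th derivatives are $O(|u|^j)$ by the product rule. The interpolation inequality $\|F\|_{C^j}^2\le C_j\|F\|_{C^0}\|F\|_{C^{2j}}$ then gives exponential bounds for the derivatives. Summing over successive letters gives the remaining claims. ∎

We also use two mixing facts.

- **M1** Let two events be determined by $(X_s,Y_s)$ for $s\le t$ and for $s\ge t+j$, respectively, where $j\ge1$. The ratio of their joint probability to the product of their probabilities lies in $[1/C,C]$ and equals $1+O(\rho^j)$. This follows from the positivity of $W$.
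- **M2** If changing one letter changes $F(Y_1,\dots,Y_n)$ by at most $a$, then $\operatorname{Var}F\le Cna^2$. This follows from McDiarmid's inequality for Markov chains [13].

Let $\Delta=\hat P-P$ on $\mathcal Y^k$. For $k^2\le n$ we have
$$\|\mathsf E\Delta\|_1\le 2k/n,\qquad \mathsf E|\Delta(e)|\le CP(e),\qquad \mathsf E\Delta(e)^2\le CP(e)/n.\tag{3.1}$$
Indeed, two occurrences of $e$ at lag $j<k$ have probability at most $P(e)\rho^j$, and **M1** handles the larger lags. Fewer than $k$ windows cross the seam between $Y_n$ and $Y_1$, and each equals $e$ with probability $O(P(e))$.

Let $\lambda(\cdot)$ denote the Perron–Frobenius eigenvalue. On the periodic extension of the data, put $\alpha_t=\lim_jg_{Y_{t-j}\cdots Y_{t-1}}$ and $\beta_t=\lim_jf_{Y_{t+1}\cdots Y_{t+j}}$. Then
$$U_n(\theta):=\frac1n\nabla\log\lambda(A_{Y_1\cdots Y_n})=\frac1n\sum_{t=1}^n\mathsf s_t,\qquad
\mathsf s_t=\frac{\alpha_t(\nabla A_{Y_t})\beta_t}{\alpha_tA_{Y_t}\beta_t}.$$
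By Lemma 3.2, $U_n=O_*(1)$, and changing one letter changes $U_n$ by $O_*(1/n)$. The same lemma gives $\log\lambda(A_u)-\log P_\theta(u)=O_*(1)$. Hence
$$\sqrt nU_n(\theta_o)=Z_n+O(n^{-1/2}),\qquad \mathsf EU_n(\theta_o)=O(1/n),\qquad\nabla U_n(\theta_o)=-\mathsf J+o_P(1).\tag{3.2}$$

## 4. Projection to the mixture family

### 4.1. Form of the projection

Regard words $w$ of length $k-1$ as vertices. A word $e$ of length $k$ is an edge from its prefix $e^-$ to its suffix $e^+$. In this section, $\mu$ is a distribution on edges whose two vertex marginals agree and whose support is strongly connected. Both $\hat P$ and $P$ have these properties. We write $\mu(w)$ for the marginal and $\mu(b|w)=\mu(wb)/\mu(w)$. Put $G(\theta,\mu)=-\nabla_\theta\mathsf D(\theta,\mu)$.

**Lemma 4.1.** *For $\theta\in\Theta$ there are positive numbers $z_e$, positive row vectors $\ell_w$ and positive column vectors $r_w$, indexed by the support of $\mu$, such that*
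$$\ell_w=\sum_{e=aw}z_e\ell_{e^-}A_a,\qquad r_w=\sum_{e=wb}z_eA_br_{e^+},\qquad \mu(e)=z_e\ell_{e^-}A_er_{e^+}.\tag{4.1}$$
*They can be chosen smooth in $(\theta,\mu)$ for a fixed support. Write $e=uyv$, where $y$ is the letter in position $\lceil k/2\rceil$. Then*
$$\mathsf D(\theta,\mu)=\sum_e\mu(e)\log z_e,\qquad
G(\theta,\mu)=\sum_e\mu(e)\frac{\ell_{e^-}A_u(\nabla A_y)A_vr_{e^+}}{\ell_{e^-}A_er_{e^+}}.\tag{4.2}$$

*Proof.* For a function $\vartheta$ on the support, form the irreducible block matrix whose block $(e^-,e^+)$ is $\exp(\vartheta(e))A_b$, where $b$ is the last letter of $e$. Let $\phi(\vartheta)$ be the logarithm of its Perron–Frobenius eigenvalue.

The function $\sum_e\mu(e)\vartheta(e)-\phi(\vartheta)$ is unchanged when a function $F(e^+)-F(e^-)+\text{const}$ is added to $\vartheta$. Modulo these functions, $\phi$ has a positive definite Hessian [7, Lemma 4.1]. Also, $\phi(\vartheta)+C$ is at least the average of $\vartheta$ on any cycle, and $\mu$ lies in the relative interior of the convex hull of the cycles. So the function has a unique maximizer on the quotient, and this maximizer is smooth in $(\theta,\mu)$.

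At the maximizer put $z_e=\exp(\vartheta(e)-\phi(\vartheta))$, and let $(r_w)$ be the right eigenvector. Let $(\ell_w)$ be the left Perron–Frobenius eigenvector of the matrix with blocks $z_eA_a$, where $a$ is the first letter of $e$. Since $A_aA_{e^+}=A_{e^-}A_b$, the vector $(\ell_wA_w)$ is a positive left eigenvector of the matrix with blocks $z_eA_b$. Both eigenvalues are therefore $1$. Normalize by $\sum_w\ell_wA_wr_w=1$.

Let $Q$ be the stationary chain with kernel $z_eA_b(x,x')r_{e^+}(x')/r_{e^-}(x)$. Iterating the equation for $\ell$ shows that a word $u$ with edges $e_1,\dots,e_j$ has probability
$$Q(u)=z_{e_1}\cdots z_{e_j}\,\ell_{e_1^-}A_ur_{e_j^+}.\tag{4.3}$$
Expanding the matrix product gives the joint law with the hidden states. The first-order condition for $\vartheta$ says that $Q(e)=\mu(e)$, which completes (4.1).

Every $Q'$ with histogram $\mu$ satisfies the Pythagorean relation $D(Q'\|\theta)=D(Q'\|Q)+\sum_e\mu(e)\log z_e$, where $D(Q'\|Q)\ge0$ is the divergence rate. This gives the formula for $\mathsf D$. The envelope theorem gives $G=\nabla_\theta\phi=\mathsf E_Q\nabla\log A_{Y_1}(X_1,X_2)$, which is the second formula. ∎

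When $\mu$ has full support, $Q$ belongs to the exponential family used in [6]. Thus $\mathsf D$ agrees with the inner minimum there.

For positive vectors $\alpha,\beta$, define
$$\kappa_w(\alpha,\beta)=\frac{(\alpha A_w\beta)(\ell_wA_wr_w)}{(\alpha A_wr_w)(\ell_wA_w\beta)}-1,\qquad
\psi_w(\alpha,b)=\kappa_w(\alpha,A_br_{(wb)^+}).$$
Both are $O(\rho^k)$ by Lemma 3.2. Since $\ell_wA_wr_w=\mu(w)$, equation (4.1) gives
$$\mu(b|w)\big(1+\psi_w(\alpha,b)\big)=z_{wb}\frac{\alpha A_{wb}r_{(wb)^+}}{\alpha A_wr_w},\qquad\sum_b\mu(b|w)\psi_w(\alpha,b)=0.\tag{4.4}$$
Let $w_t=Y_t\cdots Y_{t+k-2}$ and $b_t=Y_{t+k-1}$. Take $\mu=\hat P$ and multiply the first identity in (4.4) around the data. The product telescopes, and we obtain
$$n\mathsf D(\theta,\hat P)+\log\lambda(A_{Y_1\cdots Y_n})=\sum_t\log\hat P(b_t|w_t)+\sum_t\log\big(1+\psi_{w_t}(\alpha_t,b_t)\big).\tag{4.5}$$

### 4.2. Stability of the projection

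For $e=uyv$ as in (4.2), put $\mathsf s(e)=g_u(\nabla A_y)f_v/(g_uA_yf_v)$. Define $\Gamma$ by
$$G(\theta,\mu)=\sum_e\mu(e)\mathsf s(e)+\Gamma(\theta,\mu).$$
The next lemma is proved in Appendix A. Its constants do not depend on $\mu$, so empty and rare cells cause no loss.

**Lemma 4.2.** *The following statements hold for large $k$. In (2)–(4), $\Delta=\mu'-\mu$.*

1. *$|\Gamma|+|\nabla_\theta\Gamma|\le C\rho^k$. When $\ell_w$ and $r_w$ are scaled to have a fixed sum, their gradients in $\theta$ are bounded.*
2. *$|\Gamma(\theta,\mu')-\Gamma(\theta,\mu)|\le C\rho^k\|\Delta\|_1$.*
3. *If $\mu$ has full support and $d_\mu\Gamma$ is the differential at $\mu$, then*
$$|\Gamma(\theta,\mu')-\Gamma(\theta,\mu)-d_\mu\Gamma(\Delta)|\le C\rho^k\sum_e\frac{\Delta(e)^2}{\mu(e)+|\Delta(e)|}.$$
4. *If $\mu$ has full support, the $j$-th derivative of $G$ at $\mu$ in the direction $\Delta$ has norm at most $C_j\max_e|\Delta(e)/\mu(e)|^j$.*

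## 5. Asymptotic error of the estimator

### 5.1. Growing memory length

*Proof of Theorem 2.2.*

*Step 1 (Consistency).* Let $\hat h=-n^{-1}\sum_t\log\hat P(b_t|w_t)$. By (4.5) and the Shannon–McMillan–Breiman theorem, almost surely
$$\mathsf D(\theta_o,\hat P)=-\hat h+h(P)+o(1).$$
Write $D(Q\|\theta)=-h(Q^Y)+\Phi(Q,\theta)$, where $Q^Y$ is the output law and
$$\Phi(Q,\theta)=-\inf_j\tfrac1jH_Q(X_1,\dots,X_j|Y_1,\dots,Y_j)-\mathsf E_Q\log A_{Y_1}(X_1,X_2).$$
The function $\Phi$ is jointly lower semicontinuous.

Let $Q_n$ attain $\mathsf D(\hat\theta_n,\hat P)$. Since $h(Q_n^Y)\le\hat h$, we have $\Phi(Q_n,\hat\theta_n)\le h(P)+o(1)$. Any limit point $(Q,\theta)$ has $Q^Y=P$, because $k\to\infty$. Hence $D(Q\|\theta)\le0$, so $Q$ is a stationary model with parameter $\theta$. Lemma 3.1 gives $\hat\theta_n\to\theta_o$. In particular, $G(\hat\theta_n,\hat P)=0$ eventually.

*Step 2 (Centre).* Put $\bar G(\theta)=\mathsf EG(\theta,\hat P)$. We have $G(\theta_o,P)=0$, because $\mathsf D\ge0$ vanishes at $(\theta_o,P)$.

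Only windows that cross the seam contribute to $\mathsf E\sum_e\Delta(e)\mathsf s(e)$. By Lemma 3.2, a window whose middle is at distance $j$ from the seam contributes $O(\rho^j/n)$. If $k^2\le n$, Lemma 4.2 (2), (3) and (3.1) give
$$|\mathsf E\Gamma(\theta_o,\hat P)-\Gamma(\theta_o,P)|\le C\rho^k\Big(\frac kn+\sum_e\min\{P(e),1/n\}\Big).$$
If $k^2>n$, then $\Gamma=O(1/n)$. In both cases $|\bar G(\theta_o)|$ obeys the bound in (2.1).

Lemmas 3.2 and 4.2 (1) give
$$\nabla G(\theta,\hat P)=\nabla U_n(\theta_o)+O(|\theta-\theta_o|+\rho^k).\tag{5.1}$$
By (3.2), the map $\theta\mapsto\theta+\mathsf J^{-1}\bar G(\theta)$ is a contraction of a small ball around $\theta_o$ for large $n$. Its fixed point $\theta_n$ satisfies
$$\bar G(\theta_n)=0,\qquad\theta_n-\theta_o=(\mathsf J^{-1}+o(1))\bar G(\theta_o).\tag{5.2}$$
This proves (2.1).

*Step 3 (Fluctuation).* The difference $\sum_e\hat P(e)\mathsf s(e)-U_n$ is an average of $n$ terms of size $O(\rho^k)$. A letter at distance $j$ from the middle of a window affects the corresponding term by $O(\rho^j)$. Together with Lemma 4.2 (2), this shows that one letter changes $G(\theta_n,\hat P)-U_n(\theta_o)$ by at most
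$$C(k\rho^k+|\theta_n-\theta_o|)/n=o(1/n).$$
The mean of this variable is $O(1/n)$, so **M2** shows that it is $o_P(n^{-1/2})$. By (5.1),
$$0=G(\hat\theta_n,\hat P)=U_n(\theta_o)+o_P(n^{-1/2})-(\mathsf J+o_P(1))(\hat\theta_n-\theta_n).$$
The theorem now follows from (3.2). ∎

### 5.2. Fixed memory length

*Proof of Theorem 2.4.*

*Step 1.* By the proof of Lemma 4.1, $\mathsf D$ is smooth near $(\theta_o,P)$, and its Hessian $K$ in $\mu$ is positive definite. The function $\mathsf D$ vanishes with its gradient on $\{\mu=P_\theta\}$. Let $\dot P$ be the derivative in Lemma 3.1 (3). Up to quadratic terms,
$$G(\theta,\mu)=\dot P^TK\big(\mu-P-\dot P(\theta-\theta_o)\big),$$
and $\dot P^TK\dot P$ is invertible.

Suppose that the estimator is efficient along a subsequence. On this subsequence $U_n(\theta_o)=\sum_e\hat P(e)F(e)+o_P(n^{-1/2})$ for a fixed centred vector function $F$ on $\mathcal Y^k$.

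By Lemma 3.2, $P$ is the equilibrium state of a Hölder potential. For such a law, the sums of a centred Hölder function obey the central limit theorem, and the limiting variance vanishes only for a continuous coboundary [12, Chapter 4]. Thus $\mathsf s_1-F(Y_1\cdots Y_k)$ is a coboundary, and its sums over periodic orbits vanish. So, for every word $u$, the gradient $\nabla\log\lambda(A_u)$ at $\theta_o$ is the sum of $F$ over the cyclic windows of $u$.

*Step 2.* Let $w=1^m$ with $m\ge k-1$. The cyclic word $wc_1\cdots wc_j$ has the same windows as the cyclic words $wc_1,\dots,wc_j$ together. Hence
$$\nabla\log\frac{\lambda(A_{wc_1\cdots wc_j})}{\prod_i\lambda(A_{wc_i})}=0.$$
Let $\ell,r$ be Perron–Frobenius eigenvectors of $A_1$ with $\ell r=1$. By Lemma 3.1 (1), choose bases $\alpha^i=\ell A_{u_i}$ and $\beta^i=A_{v_i}r$. Take $c_i=v_i1^{m'}u_i$ and let $m'\to\infty$. Then $A_{c_i}/\lambda(A_1)^{m'}$ converges to $\beta^i\alpha^i$, together with its gradient.

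Put $B_{ij}=\alpha^iA_1^m\beta^j$. Apply the identity above to each cycle of a permutation $\varpi$. It shows that $\prod_iB_{i\varpi(i)}/B_{ii}$ has zero gradient. Therefore the nonzero quantity $\det B/\prod_iB_{ii}$ has zero gradient. Take its logarithmic derivative, divide by $m$, and let $m\to\infty$. We get
$$\nabla\log|\det A_1|=d\,\nabla\log\lambda(A_1).$$
All $d^2$ entries of $A_1$ can be varied freely. Hence $A_1^{-1}=d\,r\ell/\lambda(A_1)$. The right side has rank one, which contradicts $d\ge2$. ∎

## 6. Bias for logarithmic memory length

### 6.1. A slowly forgetting model

Fix a positive distribution $p$ on $\mathcal Y$ with entropy $h$. Take $\gamma>0$ small in terms of $p$, then $\eta>0$ small in terms of $(d,p,\gamma)$, and finally $k$ large. The constants in $O(\eta^j)$ do not depend on $\eta$. Put
$$\sigma=e^{-\gamma},\qquad\delta=e^{-0.99\gamma k},\qquad L=k^2.$$
Let $\langle\cdot,\cdot\rangle$ be the inner product for the uniform distribution on $\mathcal X$. Choose a two-valued function $\chi$ with $\langle\chi,\mathbf 1\rangle=0$ and $\langle\chi,\chi\rangle=1$. Its two values have product $-1$. Let $\varphi(1)=1/p(1)$, $\varphi(2)=-1/p(2)$, and $\varphi=0$ elsewhere. Define the positive transition matrices
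$$W_*(x'|x)=\frac{1+\sigma\chi(x)\chi(x')}d,\qquad V^\eta(y|x)=p(y)\big(1+\eta\varphi(y)\chi(x)\big).$$

In this section, $\theta_o$ is any regular parameter at distance less than $\eta^2$ from $(W_*,V^\eta)$. These parameters form a nonempty open set. We use Sections 3.2 and 4 on a fixed ball around $(W_*,V^0)$. Let $\partial$ be the derivative at $\theta_o$ in the direction $(\sigma\chi\chi^T/d,0)$. By (5.2), it suffices to bound
$$\mathsf B_n:=\mathsf E\,\partial\mathsf D(\theta_o,\hat P)$$
from below.

The following lemma is proved in Appendix B. In it, all positive vectors are scaled to have average entry $1$.

**Lemma 6.1.** *There are positive functions $\delta_w$ of $\theta$, independent of $\mu$, with the following properties at $\theta_o$.*

1. *$\delta_w=e^{-\gamma k+O(\eta k)}$ and $k/2\le\partial\log\delta_w\le2k$.*
2. *$\kappa_w/\delta_w$ and $\partial(\kappa_w/\delta_w)$ are bounded, together with their first two derivatives in $(\alpha,\beta)$.*
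3. *The vectors $\ell_w,r_w$ are $\mathbf 1+O(\eta)$. If $\alpha,\beta$ are also $\mathbf 1+O(\eta)$, then*
$$\kappa_w(\alpha,\beta)=\delta_w\{\langle\alpha-\ell_w,\chi\rangle\langle\beta-r_w,\chi\rangle+O(\eta^3)\}.$$

In Sections 6.2 and 6.3 we assume that
$$|\log n-hk|\le\gamma k/2.\tag{6.1}$$

### 6.2. The data given the histogram

We describe the data given $\hat P$ by a switching argument, in the spirit of switching for random graphs [10]. The exchange of segments that preserves a histogram is due to Ukkonen [17].

The *neighbourhood* of a position $t$ is the word $w_t$ with $2L$ letters added on each side. Let $\mathbf w$ be a list of $j\in\{2,3\}$ possible neighbourhoods, of which the first two are $uwv$ and $u'wv'$. The list $\mathbf w^*$ is obtained by exchanging $v$ and $v'$. Let $P(\mathbf w)$ be the product of the probabilities of the members. Let $N(\mathbf w)$ count the lists of positions that have these neighbourhoods and are pairwise more than $10L$ apart.

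For words $u,v$, abbreviate $\kappa(u,v)=\kappa_w(\pi A_u,A_v\mathbf 1)$ and $\psi(u,b)=\psi_w(\pi A_u,b)$. The definition of $\kappa$ gives
$$\mathcal R(\mathbf w):=\frac{P(\mathbf w^*)}{P(\mathbf w)}=\frac{(1+\kappa(u,v'))(1+\kappa(u',v))}{(1+\kappa(u,v))(1+\kappa(u',v'))}=1+O(\delta).\tag{6.2}$$

**Lemma 6.2.** *For every function $F$ of $\hat P$ with $|F|\le1$,*
$$\big|\mathsf E[N(\mathbf w^*)F]-\mathcal R(\mathbf w)\mathsf E[N(\mathbf w)F]\big|\le Cn^{j-1/5}P(\mathbf w).$$

Now choose a position $t$ uniformly and put $w=w_t$. If $N_w\ge2$, choose $t'$ uniformly among the other occurrences of $w$. Let $u$ and $v$ be the $L$ letters before and after the occurrence at $t$, and define $u',v'$ in the same way at $t'$. Let $b,b'$ be the first letters of $v,v'$. When $N_w=1$, the primed variables are omitted.

We compare these two strands with an *ideal law*, defined given $(\hat P,w)$. Take $N_e$ copies of each edge $e$, and let two strands walk forward from $w$. While their letters agree, they draw two outgoing copies without replacement. After their first disagreement, they draw independently. They also walk backward by the same rule, independently of the forward walk. Each strand alone follows the Markov chain $M$ with edge law $\hat P$.

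Put $\varsigma=(1+\max_yp(y))/2$ and $\epsilon_1=\min\{h/20,-\frac14\log\varsigma\}$. Call $w$ *light* if $nP(w)\le e^{\epsilon_1k}$. For small $\gamma$ we have $n^{-1/5}e^{2\epsilon_1k}\le\delta^3$.

**Lemma 6.3.** *Except with probability $O(\delta^3)$, the word $w$ is light and $t,t'$ are more than $10L$ apart. The true and ideal laws of $(\hat P,w,u,v,u',v')$ differ by $O(L\delta)$ in total variation.*

Lemmas 6.2 and 6.3 are proved in Appendix C.

### 6.3. Evaluation of the bias

**Proposition 6.4.** *Put $S_n=\sum_w\delta_w^2\min\{1,n^2P(w)^2\}$. Uniformly under (6.1),*
$$C^{-1}kS_n\le n\mathsf B_n\le CkS_n,\qquad S_n\ge ne^{-2.6\gamma k}.$$

*Proof.* On a set of words of $P$-probability at least $1/2$, we have $|\log(nP(w))|\le0.55\gamma k$. Lemma 6.1 (1) then gives the bound on $S_n$. In particular, $nL\delta^3=o(S_n)$.

*Step 1 (Reduction to a covariance).* Write $\dot\psi=\partial\psi$. The functions $\kappa,\psi,\dot\psi$ are $O(\delta)$. Changing the lengths of $u,v$ between $L$, $2L$ and $\infty$ changes them by $O(\rho^L)$, which is negligible.

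By (4.4), both $\psi(u,\cdot)$ and $\dot\psi(u,\cdot)$ have mean zero under $\hat P(\cdot|w)$. Moreover,
$$\mathsf E_M[\kappa(u,v)\,|\,u,w,b]=\psi(u,b)+O(L\delta^2),\qquad\mathsf E_M[\psi(u,b)\,|\,w,b]=O(L\delta^2).\tag{6.3}$$
To see this, in the first formula replace $\mathbf 1$ by the vector $r$ at the last vertex, and average with $Q(v|wb)$. In the second, replace $\pi$ by the vector $\ell$ at the first vertex, and average with $Q(u|w)$. Both identities then hold exactly, by (4.1) and (4.3). The replacements cost $O(\rho^L)$. By (4.3) and (4.4), $Q/M=1+O(L\delta)$ on paths of at most $L$ edges, which gives (6.3).

Differentiate (4.5). Using (3.2), and then Lemma 6.3 with (6.3), we obtain
$$\mathsf B_n=\mathsf E\big[\dot\psi(u,b)(1-\psi(u,b))\big]+O(\delta^3)=\mathsf E\big[\dot\psi(u,b)(1-\kappa(u,v))\big]+O(L\delta^3).\tag{6.4}$$
Next apply Lemma 6.2 with
$$F=\frac{\dot\psi(u,b)}{N_w(1+\kappa(u,v'))(1+\kappa(u',v))},$$
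taken as zero where it is undefined. Sum over the pairs $\mathbf w$ with light $w$, and divide by $n$. By (6.2) and Lemma 6.3,
$$\mathsf E\Big[\frac{N_w-1}{N_w}\cdot\frac{\dot\psi(u,b)-\dot\psi(u,b')}{(1+\kappa(u,v))(1+\kappa(u',v'))}\Big]=O(\delta^3).$$
The average over $t'$ of $\frac{N_w-1}{N_w}(\dot\psi(u,b)-\dot\psi(u,b'))$ equals $\dot\psi(u,b)$. So expanding the denominator and using (6.4) gives
$$\mathsf B_n=\mathsf E\Big[\frac{N_w-1}{N_w}\big(\dot\psi(u,b)-\dot\psi(u,b')\big)\kappa(u',v')\Big]+O(L\delta^3).$$

The integrand is $O(\delta^2)$, so we may use the ideal law. By (6.3) we may then replace $\kappa(u',v')$ by $\psi(u',b')$. For functions $F,F'$ of $(u,b)$, define under the ideal law
$$\mathcal Q_w(F,F')=-N_w\sum_b\hat P(b|w)\operatorname{Cov}\big(F(u,b),F'(u',b)\big),$$
with $\mathcal Q_w=0$ when $N_w\le1$. Average over $(b,b')$, which are drawn without replacement, and use the second formula of (6.3). The result is
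$$n\mathsf B_n=\mathsf E\sum_w\mathcal Q_w(\dot\psi,\psi)+O(nL\delta^3).\tag{6.5}$$

*Step 2 (Positivity).* Decompose $F(u,b)$ and $F'(u',b)$ into martingale increments along the backward walk. Given the earlier steps of both strands, each strand makes its next step according to $M$. So increments at different steps are uncorrelated.

Increments at step $i+1$ are correlated only if the strands have followed a common path $w=w^0,\dots,w^i$, with edges $e_1,\dots,e_i$. Their conditional covariance is then $-1/(N_{w^i}-1)$ times the corresponding covariance along one strand. Thus $\mathcal Q_w$ is an average over $b$ of sums of one-strand conditional covariances, with the nonnegative weights
$$\frac{N_w}{N_{w^i}-1}\prod_{j=1}^i\frac{N_{e_j}(N_{e_j}-1)}{N_{w^{j-1}}(N_{w^{j-1}}-1)}\le2\prod_{j=1}^i\frac{N_{e_j}}{N_{w^{j-1}}}.$$
The inequality uses $N_{e_j}\le N_{w^j}$.

Hence $\mathcal Q_w$ is positive semidefinite, and the weights at each depth $i$ sum to at most $2$. Let $a$ be the last letter of $u$. The term $i=0$ gives
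$$\mathcal Q_w(F,F)\ge\sum_b\hat P(b|w)\operatorname{Var}_a\big(\mathsf E_M[F(u,b)\,|\,a,w]\big).\tag{6.6}$$

Put $\bar\psi=\psi/\delta_w$. By Lemmas 3.2, 4.2 (1) and 6.1 (2), the increments of $\bar\psi$ and $\partial\bar\psi$ at depth $i$ are $O(\rho^i)$. Therefore $0\le\mathcal Q_w(\bar\psi,\bar\psi)\le C$, and
$$\mathcal Q_w(\dot\psi,\psi)=\delta_w^2\big\{(\partial\log\delta_w)\mathcal Q_w(\bar\psi,\bar\psi)+O(1)\big\}1_{\{N_w\ge2\}}.\tag{6.7}$$

By **M1**, two disjoint occurrences of $w$ exist with probability $O(n^2P(w)^2)$. Given the hidden chain, the letters are independent and each value has probability at most $\varsigma$. So the expected number of equal overlapping windows is at most $nk\varsigma^{k-1}$. Consequently $\sum_w\delta_w^2P(N_w\ge2)\le CS_n$, which proves the upper bound.

*Step 3 (Nondegeneracy).* Appendix D shows that there is $c_1>0$ such that
$$P\big(\mathcal Q_w(\bar\psi,\bar\psi)\ge c_1\big)\ge c_1\min\{1,n^2P(w)^2\},\tag{6.8}$$
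except for words whose total contribution to $S_n$ is $O(n\delta^3)$. With (6.5) and (6.7), this gives $n\mathsf B_n\ge(c_1^2k/4-C)S_n$. ∎

### 6.4. Other sample sizes

For $c<1$, the sample size is much larger than (6.1) allows. We reach it by extrapolating in $n$ with $k$ held fixed. The next lemma is proved in Appendix E.

**Lemma 6.5.** *Let $p$ be uniform, and put $n_1=\lceil q^ke^{\gamma k/4}\rceil$. There are polynomials $T_k$, of degree bounded independently of $k$, such that $n\mathsf B_n=T_k(n_1/n)+O(1)$ for $n_1\le n\le q^{2k}$.*

*Proof of Theorem 2.3.* First let $c\ge1$. Choose $p$ with entropy $h=(\log q)/c$. Then (6.1) holds for large $n$, and Proposition 6.4 gives $\mathsf B_n\ge e^{-3\gamma k}$.

Now let $1/2<c<1$. Take $p$ uniform, and put $n_2=\lfloor q^ke^{\gamma k/2}\rfloor$. For $n\ge n_1$, every word has $nP(w)\ge1$. So $S_n$ equals $S:=\sum_w\delta_w^2\ge q^ke^{-2.1\gamma k}$, which does not depend on $n$.

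By Proposition 6.4 and Lemma 6.5, the polynomial $T_k/(kS)$ takes values in a fixed interval $[1/C,C]$ at the points $n_1/n$ with $n_1\le n\le n_2$. These points become dense in $[0,1]$ as $k\to\infty$. Since the degree is bounded, the coefficients are bounded. Hence $T_k/(kS)\ge1/(2C)$ on all of $[0,1]$ for large $k$.

For small $\gamma$, the actual sample size $n=q^{k/c+o(k)}$ lies in $[n_1,q^{2k}]$. Thus $\mathsf B_n\ge q^ke^{-3\gamma k}/n$.

In both cases, a sufficiently small $\gamma$ gives $\mathsf B_n\ge n^{-(1-c)_+-\epsilon/2}$. Now apply (5.2). ∎

## 7. Conclusion

We have determined the memory lengths for which Hayashi's estimator is efficient throughout the regular model. The table summarizes the results.

| Memory length | Behaviour at regular parameters |
|---|---|
| fixed $k\ge2d-1$ | never efficient |
| $k_n\to\infty$ and $\limsup k_n/\log_qn\le1/2$ | always efficient |
| $k_n\sim c\log_qn$, $1/2<c<1$ | worst-case error exponent $1-c$ |
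| $k_n\sim c\log_qn$, $c\ge1$ | consistent, with worst-case error exponent $0$ |
| $k_n/\log n\to\infty$ | always efficient |

The histogram needs one pass over the data and $O(q^{k_n}\log n)$ bits. Since $k_n$ may diverge arbitrarily slowly, full efficiency costs only an arbitrarily slowly growing factor over the $O(\log n)$ storage in [6]. The bias is also easy to avoid, since any longer histogram can first be marginalized to length $\lfloor\frac12\log_qn\rfloor$.

For a single parameter, (2.1) confines the failure for diverging lengths to a band $(\frac12+\epsilon)\log_qn\le k_n\le C\log n$, where $\epsilon>0$ and $C$ depend on the parameter. We have not found the exact ends of this band for each parameter, and we have not treated singular parameters.

## Appendix A. Proof of Lemma 4.2

*Step 1 (Equations).* Let $\circ$ denote the entrywise product. Let $\xi_w^1$ and $\xi_w^2$ be the probability vectors proportional to $\ell_w\circ f_w$ and $g_w\circ r_w$. Off the support, define them as arbitrary probability vectors. Here $O_*$ also covers derivatives in $\xi$.

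For $e=aw$, the matrix
$$K_e(x,x')=A_a(x,x')f_w(x')/(A_af_w)(x)$$
is stochastic, with entries bounded below. So it contracts row vectors of sum zero by a factor $\rho$ in the $\ell^1$ norm.

Let $\tilde\xi_e$ be the probability vector proportional to $(\ell_{e^-}A_a)\circ f_w$. It is proportional to $(\xi^1_{e^-}\circ f_e/f_{e^-})K_e$, so Lemma 3.2 gives $\tilde\xi_e=\xi_{e^-}^1K_e+O_*(\rho^k)$. Eliminating $z_e$ from the first equation of (4.1) yields
$$\sum_{e^+=w}\mu(e)F_e(\xi)=0,\qquad F_e(\xi):=\frac{\tilde\xi_e-\xi_w^1}{1+\tilde\xi_e\mathcal E_w\xi_w^2}=\xi^1_{e^-}K_e-\xi_w^1+O_*(\rho^k).\tag{A.1}$$
The equation for $r$ gives the mirror image of (A.1) for $\xi^2$, with $e^-$ and $e^+$ exchanged. By (4.2) and Lemma 3.2,
$$\Gamma=\sum_e\mu(e)\varepsilon_e(\theta,\xi_{e^-},\xi_{e^+}),\qquad\varepsilon_e=O_*(\rho^k).\tag{A.2}$$

*Step 2 (Contraction).* For $\zeta_w=(\zeta^1_w,\zeta^2_w)$, put $|\zeta|_e=|\zeta_{e^-}|+|\zeta_{e^+}|$. Suppose that numbers $\nu_e\ge0$ satisfy
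$$\mu(w)|\zeta_w^1|\le\sum_{e^+=w}\Big[\mu(e)\big(\rho|\zeta^1_{e^-}|+C\rho^k|\zeta|_e\big)+\nu_e\Big]\tag{A.3}$$
and its mirror image. Let $\Psi(x)=x^2/(1+x)$, which is increasing and convex for $x\ge0$. For large $k$,
$$\sum_w\mu(w)|\zeta_w|\le C\sum_e\nu_e,\qquad\max_w|\zeta_w|\le C\max_e\frac{\nu_e}{\mu(e)},\qquad\sum_w\mu(w)\Psi(|\zeta_w|)\le C\sum_e\mu(e)\Psi\Big(\frac{\nu_e}{\mu(e)}\Big).$$
In the last two bounds, $\nu$ is assumed to vanish off the support, and the indices run over the support.

These bounds follow by summing, by taking maxima, and by applying Jensen's inequality before summing, respectively. In each case we use that both marginals of $\mu(e)$ equal $\mu(w)$, and that the total coefficient $\rho+O(\rho^k)$ of $\zeta$ is bounded away from $1$.

*Step 3 (Application).* Differentiating (A.1) in $\theta$ gives (A.3) for the derivative of $\xi$, with $\nu_e=C\mu(e)$. The maximum bound and (A.2) give (1).

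Let $\xi'$ be the solution for $\mu'$. Subtracting the two systems gives (A.3) for $\zeta=\xi'-\xi$, with $\nu_e=C|\Delta(e)|$. The first bound and (A.2) give (2).

Let $\Sigma=\sum_e\mu(e)\Psi(|\Delta(e)|/\mu(e))$, which is the sum in (3). Since $\zeta$ is bounded, the third bound gives $\sum_w\mu(w)|\zeta_w|^2\le C\Sigma$. By Taylor's formula, $\zeta-d_\mu\xi(\Delta)$ satisfies (A.3) with
$$\nu_e=C\big(\mu(e)|\zeta|_e^2+|\Delta(e)|\,|\zeta|_e\big).$$
These numbers sum to at most $C\Sigma$, because $xy\le C(\Psi(x)+y^2)$ for bounded $y\ge0$. The first bound and the expansion of (A.2) give (3).

Finally, differentiate (A.1) $j$ times in the direction $\Delta$. By induction, the $j$-th derivative of $\xi$ satisfies (A.3) with $\nu_e=C_j\mu(e)\max|\Delta/\mu|^j$. The maximum bound gives (4). ∎

## Appendix B. Proof of Lemma 6.1

The matrix $W_*$ is symmetric of rank two, with nonzero eigenvalues $1$ and $\sigma$. Hence $\wedge^2W_*=\sigma\Pi$, where $\Pi$ is the orthogonal projection on the unit vector $\omega=(\mathbf 1\wedge\chi)/d$.

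Move $\theta_o$ by a complex amount $s$, with $|s|\le1/2$, in the direction of $\partial$. Then
$$B_y:=\frac{\wedge^2A_y}{p(y)^2\sigma(1+s)}=\Pi+O(\eta).$$
Let $B_w$ be the product along $w$, and put $\Lambda_w=\omega^TB_w\omega$.

Each $B_y$ and its transpose map $\omega+v$ to $\omega+O(\eta)$ whenever $v\perp\omega$ and $|v|\le1$. So adding a letter at either end multiplies $\Lambda_w$ by $1+O(\eta)$, and $\Pi B_w=\Lambda_w(\Pi+O(\eta))$. Also $(I-\Pi)B_{yw}=O(\eta\|B_w\|)$. By induction,
$$B_w=\Lambda_w(\Pi+O(\eta)),\qquad\log\Lambda_w=O(\eta k).$$
Cauchy's estimate gives $\partial\log\Lambda_w=O(\eta k)$ and $\partial(B_w/\Lambda_w)=O(1)$.

When $V=V^0$, we have $m_w=d\prod_{y\text{ in }w}p(y)$ for every $W$. Lemma 3.2 gives $\log m_w=O_*(k)$. Hence, at $\theta_o$, the value of $\log m_w$ differs from its value at $V^0$ by $O(\eta k)$, and $\partial\log m_w=O(\eta k)$. Thus (1) holds for
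$$\delta_w:=d^2\,\omega^T(\wedge^2A_w)\omega/m_w^2.$$

By the Cauchy–Binet formula,
$$\kappa_w(\alpha,\beta)=\frac{(\ell_w\wedge\alpha)(\wedge^2A_w)(r_w\wedge\beta)}{(\alpha A_wr_w)(\ell_wA_w\beta)}.$$
Lemmas 3.2 and 4.2 (1) now give (2).

At $(W_*,V^0)$ the scaled vectors $\ell_w,r_w$ equal $\mathbf 1$, because $W_*$ is doubly stochastic. By Lemma 4.2 (1), they are $\mathbf 1+O(\eta)$ at $\theta_o$. So $\ell_w\wedge\alpha=\mathbf 1\wedge(\alpha-\ell_w)+O(\eta^2)$, and likewise for $r_w\wedge\beta$. Substitution gives (3). ∎

## Appendix C. Proofs of the statements in Section 6.2

*Proof of Lemma 6.2.* Put $m=\lceil n^{4/5}\rceil$, $\omega_s=(X_s,w_s)$ and $\Omega=\{(x,w):P(w)\ge n^{-1.1}\}$. Then $|\Omega|\le dn^{1.1}$, and (6.1) gives $P(\Omega)\ge1/2$. Define
$$N^\sharp(\mathbf w)=\sum\frac{1\{\omega_s=\omega_{s'}\in\Omega\}}{m^2P(\Omega)P(\omega_s)}.$$
The sum runs over positions $t,t'$ (and $t''$ if $j=3$) with neighbourhoods $\mathbf w$, and over $s\in t+[m,2m)$ and $s'\in t'+[m,2m)$. We require that $[t,s]$, $[t',s']$ and $\{t''\}$, each enlarged by $10L$ on both sides, be disjoint subsets of $[1,n]$.

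*Step 1.* We show that $\mathsf E|N^\sharp(\mathbf w)-N(\mathbf w)|\le Cn^{j-1/5}P(\mathbf w)$.

There are $O(mn^{j-1})$ lists of positions that come within $3m$ of each other or of the seam. By **M1**, each contributes $O(P(\mathbf w))$ to both expectations.

Any other list has weight $Z/P(\Omega)$ in $N^\sharp$. Here $Z=\sum_{\omega\in\Omega}H(\omega)H'(\omega)/P(\omega)$, and $H,H'$ are the empirical distributions of $\omega_s$ on the two ranges. We have
$$Z-P(\Omega)=(H-P)(\Omega)+(H'-P)(\Omega)+\sum_{\omega\in\Omega}\frac{(H-P)(\omega)\,(H'-P)(\omega)}{P(\omega)}.$$
By **M1**, at the cost of a constant factor we may treat $H$, $H'$ and the neighbourhoods as independent.

The vector $(H-P)/\sqrt P$ has a covariance matrix of norm $O(k/m)$. This follows from the Cauchy–Schwarz inequality for lags up to $k$ and from **M1** for larger lags. So the second moment of $Z-P(\Omega)$ is $O(k/m+|\Omega|k^2/m^2)=O(k^2n^{-1/2})$. This proves the claim.

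*Step 2.* Exchange the segments $Y_t\cdots Y_{s-1}$ and $Y_{t'}\cdots Y_{s'-1}$, and shift the marked positions accordingly. This is a bijection between the marked samples counted by $N^\sharp(\mathbf w)$ and those counted by $N^\sharp(\mathbf w^*)$. We keep the common value $x$ of $X_s$ and $X_{s'}$, so the weight is preserved. The histogram is preserved because $w_t=w_{t'}$ and $w_s=w_{s'}$.

The joint probability of the sample and of $X_s=X_{s'}=x$ factorizes at $s$ and $s'$. The exchange therefore multiplies it by
$$\frac{(\alpha A_{uwv'}\beta')(\alpha'A_{u'wv}\beta)}{(\alpha A_{uwv}\beta)(\alpha'A_{u'wv'}\beta')}$$
for some positive vectors $\alpha,\alpha',\beta,\beta'$. By Lemma 3.2 this equals $\mathcal R(\mathbf w)(1+O(\rho^L))$. Step 1, applied to $\mathbf w$ and to $\mathbf w^*$, completes the proof. ∎

*Proof of Lemma 6.3.*

*Step 1 (Exceptional events).* Consider the following events.

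- **E1** For some $|i|\le L$, the word $w_{t+i}$ or $w_{t'+i}$ is not light, or it occurs again within distance $30L$.
- **E2** For some $|i|,|j|\le11L$ we have $w_{t+i}=w_{t'+j}$, and either $i\ne j$, or the two strands disagree between offsets $0$ and $i$.

Given the hidden chain, the letters are independent, with probabilities $p(y)e^{O(\eta)}\le\varsigma$. So a system of $k-1$ equalities between letters has probability at most $\varsigma^{k-1}$ if its graph is a forest.

By Hoeffding's inequality and (6.1), a given window is not light with probability at most $e^{-c_2k}$, where $c_2>0$ depends only on $p$. The law of $t'$ is dominated by the uniform law. Hence **E1** has probability $O(Le^{-c_2k}+L^2\varsigma^k)$.

For **E2** outside **E1**, fix $t,t',i,j$. The equalities $w_t=w_{t'}$ and $w_{t+i}=w_{t'+j}$ form two matchings between disjoint intervals. The matchings have different offsets or disjoint vertices, so their union is a forest.

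In the second system, substitute the letters of $w_t$ for those of $w_{t'}$. This leaves a forest of $k-1$ equalities outside the window at $t'$. Given all letters outside that window, it equals a light $w_t$ with probability at most $n^{-1}e^{(\epsilon_1+O(\eta))k}$. Summing over $t',i,j$ gives $O(L^2\varsigma^{k/2})$.

For small $\gamma$, both bounds are $O(\delta^3)$. This proves the first assertion.

*Step 2 (One letter).* Reveal the letters one at a time, first backward and then forward, alternating between the strands. The total variation distance is at most the sum of the expected distances between the true and ideal laws of the next letter. It suffices to bound each of these by $O(\delta)$. We treat a forward step; backward steps are symmetric.

Let the moving strand be at position $\tau$. Let $\tau'$ be the position of the other strand after the same number of steps. Choose $\tau''$ uniformly among the occurrences of $w_\tau$, excluding $\tau'$ if the strands have agreed so far and the other strand has already drawn. Then $b_{\tau''}$ has the ideal conditional law.

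Let $F$ be a function of $\hat P$, the revealed letters and the next letter, with $|F|\le1$. We must bound $\mathsf E[F(b_\tau)-F(b_{\tau''})]$. Outside **E1** and **E2** there are three cases.

1. $\tau''=\tau$. This case contributes nothing.
2. $\tau''=\tau'$, the strands have agreed so far, and neither has drawn. Let $\mathbf w$ list the neighbourhoods of $\tau,\tau'$.
3. $\tau''$ is more than $10L$ from $\tau$ and $\tau'$. Let $\mathbf w$ list the neighbourhoods of $\tau,\tau'',\tau'$, omitting the last if there is only one strand.

Up to $O(\delta^3)$, each of cases 2 and 3 contributes
$$\sum_{\mathbf w}\mathsf E\big[N(\mathbf w)\,a_{\mathbf w}\,(F_{\mathbf w}-F_{\mathbf w^*})\big]=\sum_{\mathbf w}\mathsf E\big[(N(\mathbf w)-N(\mathbf w^*))\,a_{\mathbf w}F_{\mathbf w}\big].$$
The sum is restricted to light $w$ and $w_\tau$. The symbol $F_{\mathbf w}$ denotes $F(b_\tau)$, and $a_{\mathbf w}\le1/n$ is the probability of selecting a given list of positions. The equality holds because $a_{\mathbf w}$ depends only on $\hat P$ and the revealed letters, which the switch preserves.

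We have $\sum_{\mathbf w}N(\mathbf w)a_{\mathbf w}\le1$. For lists of length $j$, lightness gives $\sum_{\mathbf w}P(\mathbf w)\le(e^{\epsilon_1k}/n)^{j-1}$. By Lemma 6.2 and (6.2), the contribution is $O(\delta+n^{-1/5}e^{2\epsilon_1k})=O(\delta)$. ∎

## Appendix D. Proof of (6.8)

*Step 1 (A sufficient condition).* Number the letters of $u$ and $v$ outward from $w$, starting from $1$. Scale $\pi A_u$ and $A_v\mathbf 1$ to have average entry $1$. They are then $\mathbf 1+O(\eta)$ by Lemma 3.2. Adding one letter at a time gives
$$\langle\pi A_u,\chi\rangle=\eta\sum_i\sigma^i\varphi(u_i)+O(\eta^2),\qquad\langle A_v\mathbf 1,\chi\rangle=\eta\sum_i\sigma^{i-1}\varphi(v_i)+O(\eta^2).$$
Put
$$x_a^-=\mathsf E_M\Big[\sum_i\sigma^{i-1}\varphi(u_i)\,\Big|\,a,w\Big],\qquad x_b^+=\mathsf E_M\Big[\sum_i\sigma^{i-1}\varphi(v_i)\,\Big|\,w,b\Big].$$
By (6.3) and Lemma 6.1 (3),
$$\sum_{a,b\in\{1,2\}}(-1)^{a+b}\mathsf E_M[\bar\psi(u,b)\,|\,a,w]=\sigma\eta^2(x_1^--x_2^-)(x_1^+-x_2^+)+O(\eta^3).$$
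In view of (6.6), $\mathcal Q_w(\bar\psi,\bar\psi)$ is bounded below when both of the following conditions hold:

- $N_{aw}/N_w$ and $N_{wb}/N_w$ are bounded below for $a,b\in\{1,2\}$;
- $x_1^--x_2^-\ge1$ and $x_1^+-x_2^+\ge1$.

Note that $\varphi(1)-\varphi(2)\ge4$. Fix $j\ge1$ with $\sigma^j\max|\varphi|\le1-\sigma$. The letters beyond depth $j$ then contribute at most $1$ in absolute value to each $x^\pm_y$.

*Step 2 (Frequent words).* Let $nP(w)\ge C_0$, where $C_0$ is a large constant. There are boundedly many edges within $j$ forward or backward steps of $w$, and each has $P(e)\ge P(w)/C$. By (3.1), with probability at least $1/2$ they all satisfy $|\hat P(e)/P(e)-1|\le\eta$.

On this event, the first $j$ steps of $M$ in either direction have probabilities $p(y)+O(\eta)$. Since $\sum_yp(y)\varphi(y)=0$, the sufficient condition holds.

*Step 3 (Rare words).* Let $\delta\le nP(w)\le C_0$. Let $w^\circ$ be $w$ with $j$ letters removed at each end, and assume that $w^\circ$ has no period at most $k/2$. The words with such a period have total probability at most $k\varsigma^{k/3}$. These words, and those with $nP(w)<\delta$, contribute $O(n\delta^3)$ to $S_n$.

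Suppose that $w^\circ$ occurs exactly twice, once in the middle of $1^jw1^j$ and once in the middle of $2^jw2^j$. Then $N_w=2$, and the first step of $M$ in either direction forces the next $j-1$ letters to repeat it. So the sufficient condition holds.

To bound the probability of this event, divide $[1,n]$ into a large fixed number of nearly equal blocks. The expected number of occurrences of $w^\circ$ in a block is then small, so a block has none with probability at least $1/2$.

Given $a^jwa^j$ at some place in a block, the expected number of further occurrences of $w^\circ$ in the block is below $1/2$. Indeed, overlapping occurrences contribute $O(k\varsigma^{k/3})$, and **M1** bounds the rest. So, for $a=1,2$, the block has exactly one occurrence, of the required form, with probability at least $nP(w)/C$.

Require these two forms in the first two blocks and no occurrence in the other blocks. By **M1**, this has probability at least $n^2P(w)^2/C$. An occurrence across a block boundary or the seam has probability $O(kP(w))=o(n^2P(w)^2)$. This proves (6.8). ∎

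## Appendix E. Proof of Lemma 6.5

*Step 1 (Remainder).* Let $R(\Delta)$ be the Taylor polynomial of degree $j-1$ of $\partial\mathsf D(\theta_o,P+\Delta)$. It has no constant term. By Lemma 4.2 (4), its coefficients are at most $e^{O(k)}$, and
$$|\partial\mathsf D(\theta_o,\hat P)-R(\Delta)|\le C_j\max_e|\Delta(e)/P(e)|^j.$$
This is Taylor's formula when the maximum is at most $1/2$. Otherwise, each term on the left obeys the bound separately.

Split the windows that do not cross the seam into residue classes modulo $L$. By **M1**, the count of $e$ in each class is within $O(n\rho^{L-k})$ of a binomial variable in total variation. This error is negligible, since $n\le q^{2k}$ and $L=k^2$.

For $n\ge n_1$ we have $nP(e)\ge e^{\gamma k/5}$. Binomial moment bounds therefore give
$$n\,\mathsf E\max_e|\Delta(e)/P(e)|^j\le C_jq^{3k}\big(Le^{-\gamma k/5}\big)^{j/2}.$$
Fix $j$ so large that the right side is bounded in $k$.

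*Step 2 (Polynomial part).* For $i<j$, expand $\mathsf E[N_{e_1}\cdots N_{e_i}]$ as a sum over positions. Group the terms by the order and the overlaps of the windows and of the seam. Within a group, each probability is a product of fixed matrices and of powers $(W^T)^g$, one for each gap. The gaps sum to $n$ minus a constant of size $O(k)$.

Write $(W^T)^g=\mathbf 1\pi+O(\rho^g)$ and expand the product. Summing over the gaps that carry $\mathbf 1\pi$ gives a binomial coefficient, which is a polynomial in $n$ and in the other gaps. The sums over the other gaps can be extended to infinity with error $O(n^C\rho^{n/2})$. The term with no factor $\mathbf 1\pi$ obeys the same bound.

So the moment is a polynomial in $n$ of degree at most $i$, up to an error of this form. The error remains negligible after multiplication by $e^{O(k)}$, because $n\ge q^k$.

Thus $\mathsf ER(\Delta)$ is a polynomial in $1/n$ of degree less than $j$, up to $o(1/n)$. Its constant term is zero, because $\Delta\to0$ as $n\to\infty$ with $k$ fixed. Multiplying by $n$ proves the lemma. ∎

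## References

[1] G. Alexandrovich, H. Holzmann and A. Leister. Nonparametric identification and maximum likelihood estimation for hidden Markov models. *Biometrika* 103 (2016).

[2] E. S. Allman, C. Matias and J. A. Rhodes. Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* 37 (2009).

[3] L. E. Baum and T. Petrie. Statistical inference for probabilistic functions of finite state Markov chains. *Ann. Math. Statist.* 37 (1966).

[4] P. J. Bickel, Y. Ritov and T. Rydén. Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. *Ann. Statist.* 26 (1998).

[5] S. G. Donald, G. W. Imbens and W. K. Newey. Empirical likelihood estimation and consistent tests with conditional moment restrictions. *J. Econometrics* 117 (2003).

[6] M. Hayashi. Information geometry approach to parameter estimation in hidden Markov model. *Bernoulli* 28 (2022); arXiv:1705.06040.

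[7] M. Hayashi and S. Watanabe. Information geometry approach to parameter estimation in Markov chains. *Ann. Statist.* 44 (2016).

[8] H. Ito, S. Amari and K. Kobayashi. Identifiability of hidden Markov information sources and their minimum degrees of freedom. *IEEE Trans. Inform. Theory* 38 (1992).

[9] R. Mattila, C. R. Rojas, V. Krishnamurthy and B. Wahlberg. Asymptotically efficient identification of known-sensor hidden Markov models. arXiv:1702.00155 (2017).

[10] B. D. McKay. Subgraphs of random graphs with specified degrees. *Congr. Numer.* 33 (1981).

[11] W. K. Newey and R. J. Smith. Higher order properties of GMM and generalized empirical likelihood estimators. *Econometrica* 72 (2004).

[12] W. Parry and M. Pollicott. *Zeta Functions and the Periodic Orbit Structure of Hyperbolic Dynamics.* Astérisque 187–188 (1990).

[13] D. Paulin. Concentration inequalities for Markov chains by Marton couplings and spectral methods. *Electron. J. Probab.* 20 (2015).

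[14] T. Rydén. Consistent and asymptotically normal parameter estimates for hidden Markov models. *Ann. Statist.* 22 (1994).

[15] E. Seneta. *Non-negative Matrices and Markov Chains*, 2nd ed. Springer (1981).

[16] V. Sharan, S. Kakade, P. Liang and G. Valiant. Learning overcomplete HMMs. *Advances in Neural Information Processing Systems* 30 (2017).

[17] E. Ukkonen. Approximate string-matching with q-grams and maximal matches. *Theoret. Comput. Sci.* 92 (1992).
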